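\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Existence, uniqueness and optimal regularity\\ of weak quasilinear relaxation shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that all small traveling waves of a quasilinear symmetric--dissipative relaxation system lie on a finite-dimensional center manifold, even when the profile ODE is degenerate and the state space is infinite-dimensional. For a simple characteristic field, a weak shock has a profile if and only if it satisfies Liu's strict entropy condition. The profile is unique in a neighborhood independent of the amplitude. If the system has a convex entropy, it is unique among all weak entropy solutions with values in that neighborhood. This removes from the theorem of M\'etivier, Texier and Zumbrun both genuine nonlinearity and the hypotheses on the reduced viscosity, and replaces Kawashima's condition by a weaker one which cannot be dropped. A profile of amplitude $\eps$ has at least $c\eps^{-2}$ derivatives, and this order is sharp. The construction uses a contraction mapping in place of Nash--Moser iteration.
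\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns small-amplitude traveling waves
\begin{equation}\label{wave}
U(x,t)=\bar U(x-st),\qquad \bar U(\pm\infty)=U_\pm,
\end{equation}
of quasilinear relaxation systems
\begin{equation}\label{sys}
U_t+A(U)U_x=Q(U),\qquad
U=\begin{pmatrix}u\\ v\end{pmatrix},\quad
A=\begin{pmatrix}\D_uf&\D_vf\\ A_{21}&A_{22}\end{pmatrix},\quad
Q=\begin{pmatrix}0\\ q\end{pmatrix}.
\end{equation}
The conserved variable $u$ lies in $\RR^n$. The relaxing variable $v$ lies in a real separable Hilbert space $H$, of finite or infinite dimension. The equilibria form a graph $v=v_*(u)$, and \eqref{wave} is the inner structure of a shock $(u_-,u_+,s)$ of the equilibrium system
\[
u_t+f_*(u)_x=0,\qquad f_*(u):=f(u,v_*(u)).
\]

For viscous conservation laws, Majda and Pego \cite{MP} proved that a weak shock in a simple field has a profile exactly when it satisfies the strict entropy condition of Liu \cite{L}. Their center manifold method applies to \eqref{sys} if $\dim H<\infty$ and $\det(A-s)\ne0$; see \cite{YZ,MaZ1}. Moment closures and discretizations of kinetic equations have many characteristic speeds, so for them the determinant may well vanish, and the profile equation is then singular. Dressel and Yong \cite{DY} constructed profiles for finite-dimensional systems whose singularity has a special structure; see also the thesis \cite{D}, which works with the strict entropy condition. The semilinear case, in which $A$ is constant, was treated by M\'etivier and Zumbrun \cite{MZ}. Semilinear center manifolds were constructed by Liu and Yu \cite{LY} for the Boltzmann equation, and by Pogan and Zumbrun \cite{PZ} in Hilbert space.

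The closest earlier result, and to our knowledge the strongest for general degenerate quasilinear systems, is that of M\'etivier, Texier and Zumbrun \cite{MTZ}; see also \cite{TZ}. Besides symmetric dissipativity, it assumes Kawashima's genuine coupling condition, genuine nonlinearity, and two conditions on the Chapman--Enskog viscosity matrix. By Nash--Moser iteration, it produces a profile of amplitude $\eps$ close to the Chapman--Enskog approximation. The profile is shown to be unique in a ball of radius $c\eps$ in a scaled Sobolev space.

Our main result is the full analog of the Majda--Pego theorem for \eqref{sys}. We assume only symmetric dissipativity and a coupling condition on the null vectors of $A$ at one point. We prove that a weak shock in a simple field has a profile if and only if it satisfies Liu's strict condition. The profile is unique in a fixed ball of $W^{1,\infty}$. For systems with a convex entropy, it is unique among all weak entropy solutions in a fixed ball of $L^\infty$. Thus weak shock structures contain no subshocks, even if $s$ crosses characteristic speeds of the full system; at finite amplitude subshocks do occur \cite{BR,TR}. We obtain pointwise bounds without genuine nonlinearity, and with it we recover the bounds of \cite{MTZ} at every order.

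These results follow from a center manifold theorem which allows an equilibrium eigenvalue of any multiplicity $m$. For $m\ge2$ it reduces the existence of profiles to a regular ODE in $\RR^m$, whose phase portrait we do not classify. We do not discuss stability.

We also show that the coupling condition cannot be dropped, and that uniqueness in $L^\infty$ fails without an entropy. Finally, the profile has at least $c\eps^{-2}$ derivatives, but it need not be $C^\infty$, however small $\eps$ is. Hence the amplitude threshold in \cite[Theorem 4.1]{MTZ}, where bounds are stated for derivatives of all orders, has to depend on the order. A similar dependence of regularity on amplitude is known for radiative shocks \cite{KN,LMS}.

The proof rests on a normal form which splits off $m$ regular equations and leaves a symmetric positive system in the sense of Friedrichs \cite{F}. It is a nonlinear version of the splitting in \cite{PZ}. We solve it by boundedness in a high norm and contraction in a low norm, as for symmetric hyperbolic systems \cite{K}, using the exponential weights of center manifold theory \cite{VG}. Weak solutions are handled by the relative entropy method of Dafermos \cite{Da} and DiPerna \cite{Di}. Assumptions and the reduced equation are in Sections \ref{model} and \ref{reduced}, and the theorems are stated in Section \ref{results}.

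\section{Model and assumptions}\label{model}

We work near a state $U_0\in\cH:=\RR^n\times H$ and near a reference speed, which we take to be zero. The maps $f$, $A$, $q$ are smooth, meaning $C^\infty$ with each derivative bounded near $U_0$. We write $X=(X_u,X_v)$ for vectors in $\cH$, and $\Re M=\frac12(M+M^*)$. The profile equation is
\begin{equation}\label{prof}
\cA(U)U'=Q(U),\qquad \cA:=A-s .
\end{equation}

\begin{ass}[Symmetric dissipativity]\label{SD}
We have $q(U_0)=0$, and $\D_vq(U_0)$ is invertible. There is a smooth, symmetric, uniformly positive definite $S(U)$ such that $S(U)A(U)$ is symmetric for $U$ near $U_0$, and, for some $\theta>0$,
\[
\la S(U_0)\,dQ(U_0)X,X\ra\le-\theta|dQ(U_0)X|^2\qquad\text{for all }X\in\cH .
\]
\end{ass}

\begin{ass}[Weak coupling]\label{WC}
$\ker A(U_0)\cap\ker dQ(U_0)=\{0\}$.
\end{ass}

In finite dimension, Assumption \ref{SD} is the condition of \cite{Y} used in \cite{MTZ}, with dissipation required only at $U_0$. Kawashima's condition \cite{SK} excludes every eigenvector of $A$ from $\ker dQ$, whereas Assumption \ref{WC} excludes only null vectors. The relevance of this weaker condition was noted in \cite{PZ}.

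We say that the system \emph{has an entropy} if $A=dF$ and $S=d^2\eta$ for smooth maps $F$ and $\eta$. There is then an entropy flux $\Theta$ with $d\Theta=d\eta\,A$. This structure is assumed only where we say so.

Affine changes of variables that are block lower triangular preserve all of the above. We may therefore suppose that $U_0=0$, $f(0)=0$ and $dv_*(0)=0$, and that $F(0)=0$ if there is an entropy. Then $dQ(0)=\mathrm{diag}(0,E)$ with $E$ invertible. The dissipation inequality gives $S_{12}(0)E=0$, so $S(0)$ is block diagonal. After a block diagonal change of variables and a change of $\theta$,
\begin{equation}\label{norm}
S(0)=I,\qquad A^0:=A(0)\ \text{is symmetric},\qquad \Re E\le-\theta,\qquad df_*(0)=A^0_{11}.
\end{equation}

Let $N:=\ker A_{11}^0$ and $m:=\dim N$. Let $P$ be the orthogonal projector of $\RR^n$ onto $N$, and put $\iota z:=(z,0)\in\cH$ for $z\in N$. Assumption \ref{WC} says exactly that
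\[
J:=A^0_{21}|_N:N\to H
\]
is injective. Note that $J^*=PA_{12}^0$ and $A^0\iota z=(0,Jz)$.

\section{The reduced equation}\label{reduced}

The first $n$ equations of \eqref{prof} say that $p:=f(U)-su$ is constant. We put $\mu:=(p,s)$. The Chapman--Enskog approximation of \eqref{prof} is
\[
b_*(u)u'=f_*(u)-su-p,\qquad\text{with}\quad b_*(0)=-A_{12}^0E^{-1}A_{21}^0 .
\]
This ODE may itself be singular, and we shall not solve it. We need only the compression of $b_*(0)$ to $N$,
\[
\kappa:=-J^*E^{-1}J .
\]
It is invertible, since $\la\kappa z,z\ra\ge\theta|E^{-1}Jz|^2$.

For small $z\in N$ and $\mu$, the implicit function theorem defines $\hat u(z,\mu)$ by
\[
P\hat u=z,\qquad (I-P)\big(f_*(\hat u)-s\hat u-p\big)=0 .
\]
Set
\begin{equation}\label{gdef}
\hat U:=(\hat u,v_*(\hat u)),\qquad g(z,\mu):=f_*(\hat u)-s\hat u-p\in N .
\end{equation}
The small equilibria with parameters $\mu$ are the states $\hat U(z,\mu)$ with $g(z,\mu)=0$. Moreover
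\begin{equation}\label{gjet}
g(0)=0,\qquad dg(0)(z,p,s)=-Pp,\qquad \D_z^2g(0)=P\,d^2f_*(0)|_{N\times N}.
\end{equation}
We shall see that \eqref{prof} is a small relative perturbation of $\kappa z'=g(z,\mu)$.

Suppose now that $m=1$. We identify $N$ with $\RR$ through a unit vector $r$, so that $z=r\cdot u$ and $\kappa>0$. The field is genuinely nonlinear at the origin if
\[
\Lambda:=r\cdot d^2f_*(0)(r,r)\ne0 .
\]
Let $u_-\ne u_+$ and $s$ be small and satisfy the Rankine--Hugoniot condition
\begin{equation}\label{RH}
f_*(u_+)-su_+=f_*(u_-)-su_-=:p .
\end{equation}
Put $z_\pm=r\cdot u_\pm$ and $\eps=|u_+-u_-|$. Then $u_\pm=\hat u(z_\pm,\mu)$ and $g(z_\pm,\mu)=0$, and $|z_+-z_-|$ is comparable to $\eps$. Let $\sigma(z)$ be the shock speed along the Hugoniot curve of this field through $u_-$, parametrized by $z$. Liu's strict condition is
\begin{equation}\label{Liu}
\sigma(z)>s=\sigma(z_+)\qquad\text{for all $z$ strictly between $z_-$ and $z_+$.}
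\end{equation}
The following reformulation is classical; compare \cite{MP}.

\begin{lem}\label{lemLiu}
Condition \eqref{Liu} holds if and only if $(z_+-z_-)\,g(z,\mu)>0$ for all $z$ strictly between $z_-$ and $z_+$.
\end{lem}

\begin{proof}
The function $g(z,f_*(u_-)-s'u_-,s')$ vanishes at $z=z_-$ for every $s'$. It therefore equals $(z-z_-)g_1(z,s')$, with $g_1$ smooth in $(z,s',u_-)$. For $u_-=0$ we have $g_1(0,s')=r\cdot(A_{11}^0-s')\D_z\hat u=-s'$. Hence, near the origin, $\D_{s'}g_1<0$ and the zero set of $g_1$ is a graph $s'=\sigma(z)$. This graph gives the Hugoniot curve, and $g_1(z,s)$ has the sign of $\sigma(z)-s$.
\end{proof}

If $\Lambda\neq0$, then $g=(\Lambda/2+o(1))(z-z_-)(z-z_+)$, and \eqref{Liu} becomes Lax's condition $\Lambda(z_+-z_-)<0$.

\section{Statement of the main theorems}\label{results}

We call a function $U:\RR\to\cH$ a \emph{$\delta$-small solution} in each of the following two cases.
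\begin{itemize}
\item[(a)] $U$ is Lipschitz, solves \eqref{prof} almost everywhere, and $|s|+\|U\|_{L^\infty}+\|U'\|_{L^\infty}\le\delta$.
\item[(b)] The system has an entropy, $U$ is measurable, $|s|+\|U\|_{L^\infty}\le\delta$, and, in the sense of distributions,
\begin{equation}\label{weak}
(F(U)-sU)'=Q(U),\qquad (\Theta(U)-s\eta(U))'\le d\eta(U)Q(U).
\end{equation}
\end{itemize}
Functions that agree almost everywhere are identified.

\begin{theo}\label{main}
Let Assumptions \ref{SD} and \ref{WC} hold, with $m=1$. There are $\delta_0,\delta_1,c,C>0$ such that the following holds whenever $u_-\ne u_+$ and $|u_-|+|u_+|+|s|\le\delta_1$.
\begin{itemize}
\item[(i)] A $\delta_0$-small solution $\bar U=(\bar u,\bar v)$ with speed $s$ and limits $U_\pm=(u_\pm,v_*(u_\pm))$ exists if and only if \eqref{RH} and \eqref{Liu} hold.
\item[(ii)] It is unique up to translation among $\delta_0$-small solutions of either kind.
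\item[(iii)] It is of class $C^j$ for $j\le\max(3,c\eps^{-2})$. The function $\bar z=r\cdot\bar u$ is strictly monotone, and
\[
C^{-1}|g(\bar z,\mu)|\le|\bar U'|\le C|g(\bar z,\mu)|\le C^2\eps^2 .
\]
\end{itemize}
\end{theo}

We fix the translation by $\bar z(0)=\frac12(z_-+z_+)$.

\begin{theo}\label{bounds}
In the setting of Theorem \ref{main} there is $\vartheta_0>0$ with the following property. Given integers $k,M\ge1$ and numbers $C_0>0$ and $\vartheta\in(0,\vartheta_0]$, there are $\delta_2,C>0$ such that every profile with $|u_-|+|u_+|+|s|\le\delta_2$ satisfies the following bounds for $0\le j\le k$.
\begin{itemize}
\item[(i)] Without genuine nonlinearity,
\begin{equation}\label{ptwise}
|\D_x^{j}\bar U'|+|\D_x^j(\bar v-v_*(\bar u))|\le C\eps^j|g(\bar z,\mu)| .
\end{equation}
\item[(ii)] If $\Lambda\ne0$, then for $\pm x\ge0$,
\begin{equation}\label{expb}
|\D_x^j(\bar U-U_\pm)|\le C\eps^{j+1}e^{-\vartheta\eps|x|},\qquad
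|\D_x^j(\bar v-v_*(\bar u))|\le C\eps^{j+2}e^{-\vartheta\eps|x|}.
\end{equation}
\item[(iii)] Let $\Lambda\neq0$. Let $U^a=(u^a,v^a)$ satisfy $r\cdot u^a(0)=\bar z(0)$ and, for $i\le k+2M$ and $\pm x\ge0$,
\[
\begin{aligned}
|\D_x^i(U^a-U_\pm)|&\le C_0\eps^{i+1}e^{-\vartheta\eps|x|},\\
|\D_x^i(f(U^a)-su^a-p)|+\big|\D_x^i\big(\cA(U^a)\D_xU^a-Q(U^a)\big)_v\big|&\le C_0\eps^{i+M+1}e^{-\vartheta\eps|x|}.
\end{aligned}
\]
Then $|\D_x^j(\bar U-U^a)|\le C\eps^{j+M}e^{-\vartheta\eps|x|}$.
\end{itemize}
\end{theo}

The residual bounds in \cite[Corollary 3.2]{MTZ} for the Chapman--Enskog approximation of order $N'$ are those of (iii) with $M=N'+2$. So (ii) and (iii) give the estimates of \cite[Theorem 4.1]{MTZ}. Both theorems are deduced from the next one, in which $m$ is arbitrary.

\begin{theo}\label{cm}
Let Assumptions \ref{SD} and \ref{WC} hold, and let $k\ge3$. There are $c,C>0$ such that, for every sufficiently small $\delta>0$, there are $C^k$ maps $\Psi(z,\mu)\in\cH$ and $a(z,\mu)\in N$ with the following properties. They are defined for $|z|,|\mu|<\delta$, and their derivatives up to order $k$ are bounded.
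\begin{itemize}
\item[(i)] We have $P\Psi_u=z$, $f(\Psi)-s\Psi_u=p$, and $\cA(\Psi)\,\D_z\Psi\,a=Q(\Psi)$. Thus $U=\Psi(z,\mu)$ solves \eqref{prof} whenever $z'=a(z,\mu)$.
\item[(ii)] We have
\[
|a-\kappa^{-1}g|\le C(|z|+|\mu|)|g|,\qquad |\Psi-\hat U|\le C|g|,\qquad|\D_z\Psi-\iota|\le C\delta .
\]
\item[(iii)] Every $c\delta$-small solution has the form $U=\Psi(z(x),\mu)$ with $z'=a(z,\mu)$.
\item[(iv)] Such a solution is of class $C^j$ whenever $j\|U'\|_{L^\infty}\le c$.
\end{itemize}
\end{theo}

The hypotheses and conclusions are optimal in the following sense.

\begin{prop}\label{sharp}
\begin{itemize}
\item[(i)] Let $\dim H<\infty$, let Assumption \ref{SD} hold, and let $m=1$ and $\Lambda\ne0$. If Assumption \ref{WC} fails, then there are $\delta>0$ and standing Lax shocks with $u_\pm\to0$ which have no $\delta$-small profile of kind (a).
\item[(ii)] There is a $3\times3$ system satisfying all the hypotheses of \cite{MTZ}, with a standing shock of each small amplitude $\eps$ whose profile is not $C^j$ for any $j\ge8\eps^{-2}+2$.
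\item[(iii)] There is a system satisfying the same hypotheses for which every Lipschitz standing profile is a uniform limit of other Lipschitz profiles of the same shock, none of them a translate of it.
\end{itemize}
\end{prop}

\begin{rem}
The constants do not depend on $\dim H$. In the coordinates \eqref{norm} they depend only on the stated parameters, on $n$ and $\theta$, on bounds for finitely many derivatives of the coefficients, and on bounds for the inverses of $J^*J$, $A^0_{11}|_{N^\perp}$ and, where relevant, $\Lambda$.

Suppose that Assumption \ref{SD} holds at all nearby equilibria, as in \cite{MTZ}. By Rolle's theorem, $df_*-s$ is singular at some point $\hat u(z,\mu)$ with $z$ between $z_-$ and $z_+$. Taking this point and this speed as the new reference shows that only $\eps$ needs to be small in terms of $k$ and $M$.
\end{rem}

\begin{rem}
For any $m$, Theorem \ref{cm}(ii) shows that, as $\eps\to0$,
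\[
\eps^{-2}a(\eps z,\eps^2p,\eps s)\longrightarrow\kappa^{-1}\big(\tfrac12P\,d^2f_*(0)(z,z)-sz-Pp\big)
\]
locally uniformly. The convergence holds in $C^1_{\rm loc}$ with respect to $z$, because second derivatives stay bounded. Every transverse connection between hyperbolic rest points of this quadratic field therefore gives a family of relaxation profiles.
\end{rem}

\section{Scheme of the proof}\label{scheme}

In this section we construct the center manifold and deduce Theorem \ref{main}. Three points are postponed to Sections \ref{energy} and \ref{entropy}: a linear estimate, part (iv) of Theorem \ref{cm}, and part (iii) for solutions of kind (b).

\subsection{Normal form}

Let $W:=\ker J^*\subset H$, with orthogonal projector $P_W$. Put $E_0:=P_WE|_W$, so that $\Re E_0\le-\theta$. Define $L:\cH\to N$ by
\[
LX:=(J^*J)^{-1}J^*X_v,\qquad\text{so that}\quad LA^0\iota=I .
\]

\begin{lem}\label{nf}
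For small $s$ there are smooth coordinates $U=\Phi(z,w,\mu)$ near the origin, with $(z,w,p)\in N\times W\times\RR^n$, such that $z=Pu$, $p=f(U)-su$, equilibria have $w=0$, and
\begin{equation}\label{Phi}
\D_z\Phi(0)=\iota,\qquad|\Phi-\hat U|\le C(|g|+|w|).
\end{equation}
A Lipschitz function with small values solves \eqref{prof} if and only if $p$ is constant and $y=(z,w)$ solves
\begin{equation}\label{NF}
z'=Bw'+G,\qquad\Gamma w'=R .
\end{equation}
Here $\Gamma$ is symmetric, and
\begin{equation}\label{GR}
G=G_1g+G_2w,\qquad R=R_1g+R_2w .
\end{equation}
The operators $B,\Gamma,G_i,R_i$ are smooth functions of $(z,w,\mu)$, with $G_1(0)=\kappa^{-1}$, $R_1(0)=0$ and $R_2(0)=E_0$.
\end{lem}

\begin{proof}
Since $\kappa$ is invertible, $\tilde v:=v-v_*(u)$ has a unique decomposition
\[
\tilde v=E^{-1}J\xi+w,\qquad \xi=-\kappa^{-1}J^*\tilde v\in N,\quad w\in W .
\]
Consider the differential of $U\mapsto(z,w,p)$ at $U=0$, $s=0$. At the linear level $Pp=J^*v=-\kappa\xi$. So $(w,Pp)$ determines $v$, and then $(I-P)p$ determines $(I-P)u$. The differential is thus invertible, and this defines $\Phi$. The same computation shows that $\D_z\Phi(0)=\iota$ and that $\D_w\Phi(0)w$ has $v$-component $w$.

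Write $o$ for any smooth operator-valued function of $(z,w,\mu)$ that vanishes at the origin. Subtracting \eqref{gdef} from $f(U)-su-p=0$ gives
\[
g+(A^0_{11}+o)(u-\hat u)+(A_{12}^0+o)\tilde v=0,\qquad u-\hat u\in N^\perp .
\]
Applying $I-P$, we find that $u-\hat u$ is a smooth operator applied to $\tilde v$. Applying $P$, we then get $g=\kappa\xi+o\,\tilde v$. Hence $\xi=(\kappa^{-1}+o)g+o\,w$. This proves \eqref{Phi}, and also
\begin{equation}\label{qexp}
q=(E+o)\tilde v=(J\kappa^{-1}+o)g+(E+o)w .
\end{equation}

Let $p$ be constant. Then the residual $\rho:=\cA(\Phi_zz'+\Phi_ww')-Q$ lies in $\{0\}\times H$. The matrix $L\cA\Phi_z$ equals $I$ at the origin, so $L\rho=0$ is equivalent to $z'=Bw'+G$, with
\[
B:=-(L\cA\Phi_z)^{-1}L\cA\Phi_w,\qquad G:=(L\cA\Phi_z)^{-1}LQ .
\]
Put $T:=\Phi_w+\Phi_zB$. When $L\rho=0$ we have $T^*S\rho=\Gamma w'-R$, where
\[
\Gamma:=T^*S\cA T,\qquad R:=T^*S(Q-\cA\Phi_zG).
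\]
The operator $\Gamma$ is symmetric because $S\cA$ is.

At the origin $T^*S\rho=P_W\rho_v$, while $L\rho$ determines the projection of $\rho_v$ on $JN=W^\perp$. So $\rho\mapsto(L\rho,T^*S\rho)$ is an isomorphism from $\{0\}\times H$ onto $N\times W$, at the origin and therefore nearby. This proves the equivalence. Finally, \eqref{GR} and the values at the origin follow from \eqref{qexp}, $A^0\iota z=(0,Jz)$ and $P_WJ=0$.
\end{proof}

\subsection{Truncation and functional setting}

Fix $k\ge3$ and put $\ell=k+3$. Choose a smooth compactly supported $\chi:N\to N$ with $\chi(z)=z$ for $|z|\le2$. In \eqref{NF}, replace $(z,w,\mu)$ by $\delta(z,w,\mu)$, divide by $\delta$, and replace $z$ by $\chi(z)$ in the coefficients. By \eqref{gjet} and \eqref{GR}, the result is
\begin{equation}\label{tr}
\begin{aligned}
z'&=(B_0+\delta B_*)w'+G_0w-\kappa^{-1}Pp+\delta G_*,\\
(\Gamma_0+\delta\Gamma_*)w'&=E_0w+\delta R_* .
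\end{aligned}
\end{equation}
Here $B_0,G_0,\Gamma_0$ are constant, and $\Gamma_0,\Gamma_*$ are symmetric. The starred coefficients are functions of $(z,w,\mu)$ on the convex set $N\times\{|w|\le2\}\times\{|\mu|\le2\}$. They are bounded with all their derivatives, uniformly for small $\delta$, and $dR_*(0)=0$. Where $|z|\le2$, system \eqref{tr} is the rescaled system \eqref{NF}.

For $\nu\ge0$, let $X^j_\nu$ be the space with norm
\[
\|\phi\|_{j,\nu}:=\sup_{x_0\in\RR}e^{-\nu|x_0|}\|\phi\|_{H^j(x_0-1,x_0+1)} .
\]
For $j\ge1$ and $0\le i\le j$, the one-dimensional Sobolev inequality and integration give
\begin{equation}\label{alg}
\begin{aligned}
\|\phi_1\phi_2\|_{i,\nu+\nu'}&\le C\|\phi_1\|_{j,\nu}\|\phi_2\|_{i,\nu'},\\
\|\phi\|_{j,\nu}&\le C\big(|\phi(0)|+\nu^{-1}\|\phi'\|_{j-1,\nu}\big)\qquad(0<\nu\le1).
\end{aligned}
\end{equation}
A function that is bounded with all its derivatives, composed with $y$, is bounded in $X^j_0$ in terms of $\|y'\|_{j-1,0}$. Put
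\[
\nu_0:=\min\Big(1,\frac{\theta}{16(|\Gamma_0|+1)}\Big),\qquad\nu_1:=\frac{\nu_0}{k+1}.
\]

\begin{prop}\label{lin}
Let $j\ge1$. Let $\Gamma(x)$ and $\cE(x)$ be operators on $W$, of class $X^j_0\cap W^{1,\infty}$, such that
\[
\Gamma=\Gamma^*,\qquad|\Gamma|\le|\Gamma_0|+1,\qquad j|\Gamma'|\le\theta/8,\qquad\Re\cE\le-\theta/2 .
\]
For $0\le\nu\le\nu_0$ and $\psi\in X^j_\nu$, the equation $\Gamma w'-\cE w=\psi$ has a solution with $\|w\|_{j,\nu}\le C\|\psi\|_{j,\nu}$. It is the only distribution solution in $X^0_\nu$. The constant depends only on $j$, $\theta$ and the norms of the coefficients.
\end{prop}

No invertibility of $\Gamma$ is required. The proof is in Section \ref{energy}. We shall apply the proposition to systems for $Y=(Z,\Omega)$ of the form
\begin{equation}\label{coupled}
\begin{aligned}
Z'&=(B_0+\delta b)\Omega'+G_0\Omega+\delta C_1Y+\varphi,\\
(\Gamma_0+\delta\gamma)\Omega'&=E_0\Omega+\delta C_2Y+\psi,\qquad\gamma=\gamma^* .
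\end{aligned}
\end{equation}

\begin{cor}\label{cor}
Let $1\le j\le\ell$ and $\nu_1\le\nu\le\nu_0$. Let $b,\gamma,C_1,C_2$ range over a bounded subset of $X^j_0$, with $\gamma'$ bounded in $L^\infty$. For $\delta$ small, every solution $Y\in X^j_\nu$ of \eqref{coupled} satisfies
\[
\|Y\|_{j,\nu}\le C\big(|Z(0)|+\|\varphi\|_{j-1,\nu}+\|\psi\|_{j,\nu}\big),\qquad
\|\Omega\|_{j,\nu}\le C\big(\delta\|Y\|_{j,\nu}+\|\psi\|_{j,\nu}\big).
\]
\end{cor}

\begin{proof}
The second bound follows from Proposition \ref{lin}. By \eqref{alg},
\[
\|Z\|_{j,\nu}\le C\big(|Z(0)|+\|\Omega\|_{j,\nu}+\delta\|Y\|_{j,\nu}+\|\varphi\|_{j-1,\nu}\big).
\]
Combine the two bounds and absorb $C\delta\|Y\|_{j,\nu}$.
\end{proof}

Suppose that $y_1,y_2$ solve \eqref{tr} with parameters $\mu_1,\mu_2$. By the mean value formula, $Y=y_1-y_2$ solves \eqref{coupled} with
\begin{equation}\label{diff}
\begin{gathered}
b=B_*(y_1,\mu_1),\qquad\gamma=\Gamma_*(y_1,\mu_1),\\
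\varphi=-\kappa^{-1}P(p_1-p_2)+\delta C_3(\mu_1-\mu_2),\qquad\psi=\delta C_4(\mu_1-\mu_2).
\end{gathered}
\end{equation}
The $C_i$ are affine in $w_2'$. Their coefficients are functions of $(y_1,y_2,\mu_1,\mu_2)$, bounded with all derivatives. They contain no derivative of $y_1$.

\subsection{Construction of the center manifold}

\begin{proof}[Proof of Theorem \ref{cm}: parts (i), (ii), and part (iii) for kind (a)]
\emph{Step 1: trajectories.}
Fix $\zeta=(z_0,\mu)$ with $z_0\in N$ and $|\mu|\le2$. Let
\[
\cK:=\big\{y=(z,w):\ z(0)=z_0,\ \|z'\|_{\ell-1,0}\le1+3|\kappa^{-1}|,\ \|w\|_{\ell,0}\le1\big\}.
\]
By weak lower semicontinuity, $\cK$ is complete for the distance of $X^1_{\nu_1}$. Its elements satisfy $|w|\le2$. For $y\in\cK$, define $\tilde y=(\tilde z,\tilde w)$ by
\[
\begin{aligned}
(\Gamma_0+\delta\Gamma_*(y))\tilde w'-E_0\tilde w&=\delta R_*(y),\\
\tilde z'&=(B_0+\delta B_*(y))\tilde w'+G_0\tilde w-\kappa^{-1}Pp+\delta G_*(y),\qquad\tilde z(0)=z_0 .
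\end{aligned}
\]
Proposition \ref{lin} with $j=\ell$ and $\nu=0$ gives $\|\tilde w\|_{\ell,0}\le C\delta$. Then $\|\tilde z'\|_{\ell-1,0}\le3|\kappa^{-1}|+C\delta$. So $\tilde y\in\cK$ for small $\delta$.

For $y_1,y_2\in\cK$, the difference $\tilde w_1-\tilde w_2$ solves the first equation with coefficient $\Gamma_*(y_1)$ and source
\[
\delta\big(R_*(y_1)-R_*(y_2)\big)-\delta\big(\Gamma_*(y_1)-\Gamma_*(y_2)\big)\tilde w_2' .
\]
Since $\tilde w_2'$ is bounded in $X^1_0$, we get $\|\tilde w_1-\tilde w_2\|_{1,\nu_1}\le C\delta\|y_1-y_2\|_{1,\nu_1}$. The second equation and \eqref{alg} give the same bound for $\tilde z_1-\tilde z_2$. The map $y\mapsto\tilde y$ is therefore a contraction. We denote its fixed point by $y(x;\zeta)$, and set
\[
h(\zeta):=w(0;\zeta),\qquad a(\zeta):=z'(0;\zeta).
\]
System \eqref{tr} and the bounds defining $\cK$ are translation invariant. By uniqueness of the fixed point, each of these trajectories satisfies $w=h(z,\mu)$ and $z'=a(z,\mu)$ for all $x$.

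\emph{Step 2: uniqueness.}
Let $y_1$ be any Lipschitz solution of \eqref{tr} with $|w_1|\le2$ and $|y_1'|\le1$. Let $y_2=y(\cdot\,;z_1(0),\mu)$. The coefficients \eqref{diff} are bounded in $X^1_0$, and $\gamma'$ is bounded in $L^\infty$. Corollary \ref{cor} with $j=1$ gives $y_1=y_2$.

\emph{Step 3: smoothness.}
Let $\Delta_t$ denote the difference operator in $\zeta$ with increment $t$. We claim that
\begin{equation}\label{fd}
\|\Delta_{t_1}\cdots\Delta_{t_j}y\|_{\ell-j,\,j\nu_1}\le C|t_1|\cdots|t_j|,\qquad1\le j\le k+1 .
\end{equation}
The function $Y=\Delta_{t_1}y$ solves \eqref{coupled}, \eqref{diff}, with coefficients bounded in $X^{\ell-1}_0$. Corollary \ref{cor} gives the case $j=1$, and also $|\Delta_th|\le C\delta|t|$.

Assume \eqref{fd} for all orders less than $j$. Consider a difference of order $i<j$ of one of the coefficients $b,\gamma,C_1,\dots,C_4$. By the mean value formula and the discrete Leibniz rule, it is a sum of products of factors bounded in $X_0^{\ell-1}$ with differences of $y$, $w'$ and $\mu$ of total order $i$. Its norm in $X^{\ell-i-1}_{i\nu_1}$ is therefore at most $C$ times the product of the increments.

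Now apply $\Delta_{t_2}\cdots\Delta_{t_j}$ to the system for $Y$. The $j$-th difference of $y$ solves a system \eqref{coupled} with $Z(0)=0$. Each source term is a difference of order $i\in[1,j-1]$ of a coefficient, multiplied either by a difference of order $j-i$ of $y$ or $w'$, or, when $i=j-1$, by a component of $t_1$. By \eqref{alg}, the sources are $O(|t_1|\cdots|t_j|)$ in $X^{\ell-j}_{j\nu_1}$. Corollary \ref{cor} now gives \eqref{fd}.

Since $\ell-j\ge2$, we may evaluate $w$ and $z'$ at $x=0$. So all differences of $h$ and $a$ of order $j\le k+1$ are $O(|t_1|\cdots|t_j|)$. By mollification, $h$ and $a$ are of class $C^{k,1}$ with bounded derivatives.

\emph{Step 4: relative bounds.}
Let $|z_0|,|\mu|\le1$. Put $\varrho=|z_0|+|\mu|$ and $g_0=\delta^{-1}g(\delta z_0,\delta\mu)$, so that $|g_0|\le C\varrho$. We compare $y(\cdot\,;\zeta)$ with the constant $y_c=(z_0,0)$. By \eqref{GR}, $Y=y-y_c$ solves \eqref{coupled} with $Z(0)=0$ and
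\[
\varphi=(\kappa^{-1}+O(\delta\varrho))g_0,\qquad\psi=O(\delta\varrho|g_0|),\qquad C_2=\int_0^1\D_yR_*(y_c+\tau Y,\mu)\,d\tau ,
\]
where $\varphi$ and $\psi$ are constant. Hence $\|Y\|_{2,\nu_1}\le C|g_0|\le C\varrho$. Since $dR_*(0)=0$, it follows that $\|C_2\|_{2,\nu_1}\le C\varrho$. Proposition \ref{lin} then gives $\|w\|_{2,2\nu_1}\le C\delta\varrho|g_0|$. Evaluating $w$ and the equation for $z'$ at $x=0$, we obtain
\[
|h(\zeta)|+|a(\zeta)-\kappa^{-1}g_0|\le C\delta\varrho|g_0| .
\]

\emph{Step 5: original variables.}
Replace $h$ and $a$ by $\delta h(\cdot/\delta)$ and $\delta a(\cdot/\delta)$, and put $\Psi:=\Phi(z,h(z,\mu),\mu)$ for $|z|,|\mu|<\delta$. Part (i) follows from Step 1 and Lemma \ref{nf}. Part (ii) follows from Steps 3 and 4 and \eqref{Phi}. If $c$ is small, a $c\delta$-small solution of kind (a) has $|y|,|y'|,|\mu|<\delta$. After rescaling it solves \eqref{tr}, and Step 2 gives (iii).
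\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{cm} with $k=3$. Fix $\delta$ so small that $|a-\kappa^{-1}g|\le\frac12\kappa^{-1}|g|$ and $|\D_z\Psi-\iota|\le\frac12$, and put $\delta_0=c\delta$. Then $a$ and $g$ have the same zeros and the same sign, and $\Psi=\hat U$ at these zeros.

A $\delta_0$-small profile has the form $\Psi(z,\mu)$, where $z'=a(z,\mu)$ and $z(\pm\infty)=z_\pm$. Since $f(U)-su$ is constant, \eqref{RH} holds and $\mu$ is determined by the shock. The scalar equation has an orbit from $z_-$ to $z_+$ if and only if $(z_+-z_-)a>0$ strictly between these points. By Lemma \ref{lemLiu}, this is \eqref{Liu}. The orbit is strictly monotone and unique up to translation.

Conversely, such an orbit gives a solution $\bar U=\Psi(\bar z,\mu)$ with limits $U_\pm$, and $|\bar U'|$ is comparable to $|g(\bar z,\mu)|$. As $g$ vanishes at $z_\pm$, we have $|g|\le C\eps^2$ between them. So $\bar U$ is $\delta_0$-small if $\delta_1$ is small. Its regularity is given by Theorem \ref{cm}(iv).
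\end{proof}

\section{Energy estimates and regularity}\label{energy}

\subsection{The linear equation}

\begin{proof}[Proof of Proposition \ref{lin}]
Put $\la x\ra=(1+x^2)^{1/2}$. Conjugation by $e^{\lambda\la x-x_0\ra}$ replaces $\cE$ by $\cE_\lambda:=\cE+\lambda\la x-x_0\ra'\,\Gamma$. For $|\lambda|\le2\nu_0$ and $0\le i\le j$, the hypotheses give
\begin{equation}\label{coer}
\Re\big((i-\tfrac12)\Gamma'-\cE_\lambda\big)\ge\theta/4 .
\end{equation}

First let $\psi\in H^j(\RR;W)$ and $\beta>0$. By \eqref{coer} with $i=0$ and the Lax--Milgram lemma, the equation
\[
-\beta w''+\Gamma w'-\cE_\lambda w=\psi
\]
has a solution in $H^1$. The equation shows that this solution lies in $H^{j+2}$. Differentiate $i\le j$ times and take the $L^2$ product with $w^{(i)}$. The viscous term is nonnegative. By symmetry of $\Gamma$, the other terms of top order add up to
\[
\int\big\la\big((i-\tfrac12)\Gamma'-\cE_\lambda\big)w^{(i)},w^{(i)}\big\ra\,dx\ \ge\ \tfrac\theta4\|w^{(i)}\|_{L^2}^2 .
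\]
The remaining terms come from $\Gamma^{(l)}w^{(i+1-l)}$ with $2\le l\le i$, and from $\cE_\lambda^{(l)}w^{(i-l)}$ with $1\le l\le i$. Each is the product of a coefficient in $X^0_0$ and a derivative of $w$ of order at most $i-1$. By Sobolev's inequality on unit intervals, its $L^2$ norm is at most $C\|w\|_{H^{i-1}}^{1/2}\|w\|_{H^i}^{1/2}$. Induction on $i$ gives $\|w\|_{H^j}\le C\|\psi\|_{H^j}$, uniformly in $\beta$, $\lambda$ and $x_0$. A weak limit as $\beta\to0$ solves $\Gamma w'-\cE_\lambda w=\psi$ and obeys the same bound.

For $\psi\in X^j_\nu$, use a partition of unity to write $\psi=\sum_{l\in\mathbb Z}\psi_l$, with $\psi_l$ supported in $[l-1,l+1]$. The preceding result with $\lambda=2\nu_0$ and $x_0=l$ gives solutions of $\Gamma w_l'-\cE w_l=\psi_l$ such that
\[
\|w_l\|_{H^j(x-1,x+1)}\le Ce^{-2\nu_0|x-l|}e^{\nu|l|}\|\psi\|_{j,\nu}.
\]
Their sum is the required solution.

Finally, let $w\in X^0_\nu$ solve the homogeneous equation. Then $\tilde w=e^{-2\nu_0\la x\ra}w$ lies in $L^2$ and satisfies $\Gamma\tilde w'=\cE_{-2\nu_0}\tilde w$. As $\Gamma$ is Lipschitz, Friedrichs' commutator lemma justifies the energy identity for $\tilde w$. By \eqref{coer}, $\tilde w=0$.
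\end{proof}

\subsection{Higher derivatives}

\begin{proof}[Proof of Theorem \ref{cm}(iv)]
We use the unscaled system \eqref{NF}. By part (iii), $y$ has bounded derivatives up to order three, and $|y|+|y'|\le C\delta$. Suppose that $y\in X^i_0$ for some $i$ with $3\le i\le j$, and put $\Omega=w^{(i)}$.

Differentiating the first equation $i-1$ times gives $z^{(i)}=B\Omega$ modulo $X^1_0$. Differentiating the second equation $i$ times then gives $\Gamma\Omega'-\cE_i\Omega\in X^1_0$, where
\[
\cE_i\Omega:=\D_yR\cdot(B\Omega,\Omega)-\big(\D_y\Gamma\cdot(B\Omega,\Omega)\big)w'-i\,\Gamma'\Omega .
\]
Indeed, all other terms contain only derivatives of $y$ of order less than $i$, and these lie in the algebra $X^1_0$.

The coefficient $\cE_i$ belongs to $W^{1,\infty}$. Since $\D_zR(0)=0$ and $\D_wR(0)=E_0$,
\[
|\cE_i-E_0|\le C\delta+Ci\|U'\|_{L^\infty},
\]
with $C$ independent of $i$. If $\delta$ and $c$ are small, Proposition \ref{lin} applies with one derivative and $\nu=0$. By its uniqueness statement, $\Omega\in X^1_0$, and hence $y\in X^{i+1}_0$. By induction, $y\in X_0^{j+1}\subset C^j$.
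\end{proof}

\section{Entropy solutions}\label{entropy}

We compare a weak solution with the point of the center manifold that has the same values of $n+m$ components of the flux. These components are Lipschitz in $x$ even if the solution is not.

\begin{proof}[Proof of Theorem \ref{cm}(iii) for kind (b)]
Put $F_s(U)=F(U)-sU$ and $\Theta_s=\Theta-s\eta$. By \eqref{weak}, $F_s(U)$ is a Lipschitz function of $x$, and its $u$-component is a constant $p$. Both $\mu$ and $F_s(U)$ are $O(c\delta)$.

The map $z\mapsto LF_s(\Psi(z,\mu))$ has differential $L\cA\,\D_z\Psi=I+O(\delta)$, and its value at $z=0$ is $O(c\delta)$. For small $c$, the equation
\[
LF_s(\Psi(z(x),\mu))=LF_s(U(x))
\]
therefore defines a Lipschitz function $z(x)$, with $|z|\le\delta/2$ and $|z'|\le C\delta$. Set
\[
V:=\Psi(z,\mu),\qquad D:=U-V,\qquad e:=z'-a(z,\mu).
\]

The vector $F_s(U)-F_s(V)=A^0D+O(\delta|D|)$ has zero $u$-component and is annihilated by $L$. Hence
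\begin{equation}\label{constr}
|(A^0D)_u|+|LA^0D|\le C\delta|D| .
\end{equation}
The map $D_u\mapsto(A^0_{11}D_u,LA^0(D_u,0))$ is injective on $\RR^n$, because $LA^0\iota=I$. So \eqref{constr} implies $|D|\le C|D_v|$. Next, part (i) gives
\begin{equation}\label{resV}
\cA(V)V'-Q(V)=\cA(V)\,\D_z\Psi\,e .
\end{equation}
Apply $L$, and use $L\cA(V)V'=(LF_s(U))'=LQ(U)$. This yields $|e|\le C|D|$.

Now consider the relative entropy flux
\[
\phi:=\Theta_s(U)-\Theta_s(V)-d\eta(V)\big(F_s(U)-F_s(V)\big),\qquad|\phi|\le C|D|^2 .
\]
The functions $V$ and $F_s(U)$ are Lipschitz, so the product rule applies. We use in turn \eqref{weak}, the bound $|Q(U)|+|V'|\le C\delta$, the symmetry of $S\cA$, and \eqref{resV}:
\[
\begin{aligned}
\phi'&\le\big(d\eta(U)-d\eta(V)\big)Q(U)-\la S(V)V',F_s(U)-F_s(V)\ra\\
&=\la S(V)D,\ Q(U)-\cA(V)V'\ra+O(\delta|D|^2)\\
&=\la S(V)D,\ Q(U)-Q(V)-\cA(V)\D_z\Psi\,e\ra+O(\delta|D|^2)\\
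&=\la ED_v,D_v\ra-\la A^0D,\iota e\ra+O(\delta|D|^2).
\end{aligned}
\]
By \eqref{constr}, the term $\la A^0D,\iota e\ra$ is also $O(\delta|D|^2)$. For small $\delta$ we conclude that $\phi'\le-c'|D|^2$, with $c'>0$.

Thus $\phi$ is bounded and nonincreasing, and $D\in L^2$. It follows that $\phi\in L^1$. A monotone integrable function on $\RR$ vanishes, so $\phi=0$. Hence $D=0$ and $e=0$.
\end{proof}

\section{Chapman--Enskog estimates}\label{CE}

\begin{proof}[Proof of Theorem \ref{bounds}]
Apply Theorem \ref{cm} with $k+2M$ in place of $k$, and fix $\delta$. For small $\delta_2$ the profile is $c\delta$-small. So $\bar U=\Psi(\bar z,\mu)$ and $\bar z'=a(\bar z,\mu)$, with $|a|$ comparable to $|g|$. We omit $\mu$ from the notation.

(i) Say that a function on the interval between $z_-$ and $z_+$ has order $l$ if its $i$-th derivatives are $O(\eps^{l-i})$. Then $\Psi-U_-$ has order $1$. The functions $a$ and $\Psi_v-v_*(\Psi_u)$ vanish at both ends, so they have order $2$. The operator $a\D_z$ raises the order by one. If $\phi$ has order $l$ and $j\ge1$, then
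\[
|\D_x^j\phi(\bar z)|=|a|\,\big|\D_z(a\D_z)^{j-1}\phi\big|\le C\eps^{l+j-2}|g| .
\]
Together with $|\Psi-\hat U|\le C|g|$, this proves \eqref{ptwise}.

(ii) If $\Lambda\ne0$, then $|\bar z'|$ is comparable to $|\bar z-z_-|\,|\bar z-z_+|$. For suitable $\vartheta_0>0$ and $\pm x\ge0$, it follows that
\[
|\bar z-z_\pm|\le C\eps e^{-\vartheta_0\eps|x|},\qquad|g(\bar z)|\le C\eps^2e^{-\vartheta_0\eps|x|}.
\]
Now \eqref{expb} follows from (i), for derivatives up to order $k+2M$.

(iii) Write $\phi\in\cO(l)$ if $|\D_x^i\phi|\le C\eps^{l+i}e^{-\vartheta\eps|x|}$ for the orders $i$ under consideration. The preparation below and each of the $M-1$ induction steps use at most two derivatives, so $k$ derivatives remain at the end.

Let $\bar y=(\bar z,\bar w)$ and $y^a=(z^a,w^a)$ be the coordinates of $\bar U$ and $U^a$ in Lemma \ref{nf}. We may replace $U^a$ by $\Phi(y^a,\mu)$, since this changes it by $\cO(M+1)$. Then $y^a$ solves \eqref{NF} up to errors in $\cO(M+1)$. We have $g(z^a)\in\cO(2)$ and $w^a\in\cO(1)$. As $R_2$ is invertible, the second equation of \eqref{NF} gives $w^a\in\cO(2)$.

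Put $d=(d_z,d_w):=\bar y-y^a$, so that $d\in\cO(1)$ and $d_z(0)=0$. Write $g(\bar z)-g(z^a)=\beta(x)d_z$, where $\beta$ is the mean value of $\D_zg$ between $z^a$ and $\bar z$. Then $|\D_x^i\beta|\le C\eps^{i+1}$, and
\[
\beta=\D_zg(z_\pm)+O(\eps e^{-\vartheta\eps|x|})\qquad\text{for }\pm x\ge0 .
\]

Suppose that $d\in\cO(l)$, with $1\le l<M$. Subtract the two systems, evaluating the coefficients at $\bar y$:
\[
\begin{aligned}
\Gamma d_w'&=R_1\beta d_z+R_2d_w+\cO(l+2),\\
d_z'&=Bd_w'+G_1\beta d_z+G_2d_w+\cO(l+2).
\end{aligned}
\]
The first equation gives $d_w\in\cO(l+1)$. Hence $d_w'\in\cO(l+2)$ and $d_w=-R_2^{-1}R_1\beta d_z+\cO(l+2)$. The second equation becomes
\begin{equation}\label{scalar}
d_z'=G_\sharp\beta\,d_z+\cO(l+2),\qquad G_\sharp:=G_1-G_2R_2^{-1}R_1 .
\end{equation}
The scalar $G_\sharp$ is close to $\kappa^{-1}$. By Lax's condition, $\mp\D_zg(z_\pm)$ is positive and comparable to $\eps$. Decreasing $\vartheta_0$ if necessary, we have
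\[
\pm G_\sharp\beta\le-2\vartheta_0\eps+C\eps e^{-\vartheta\eps|x|}\qquad\text{for }\pm x\ge0 .
\]
The integral of the last term is bounded independently of $\eps$. Duhamel's formula from $x=0$ gives $|d_z|\le C\eps^{l+1}e^{-\vartheta\eps|x|}$. Differentiating \eqref{scalar} gives the corresponding bounds on derivatives. So $d\in\cO(l+1)$, and by induction $d\in\cO(M)$.
\end{proof}

\section{Optimality}\label{opt}

This section proves Proposition \ref{sharp}.

\subsection{Necessity of weak coupling}

\begin{proof}[Proof of (i)]
If $m=1$ and Assumption \ref{WC} fails, then $A^0\iota r=0$. By symmetry, $r\cdot df(0)=0$. The definition of $g$ does not use Assumption \ref{WC}. For $s=0$ and $p=t\Lambda r$ with $t>0$ small,
\[
g=\Lambda(z^2/2-t)+O(|z|^3).
\]
Its two small zeros have opposite signs and size comparable to $\sqrt t$. Suitably ordered, they define a Lax shock. Suppose that this shock has a $\delta$-small profile $U$ of kind (a), and put $\varrho=\|U\|_{L^\infty}\le\delta$. Then $|p|\le C\varrho^2$ and
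\[
A^0U'-(0,Ev)=O(\delta\varrho).
\]
Write $u=zr+u^\perp$ with $u^\perp\in N^\perp$. The term $z'$ does not appear on the left. Eliminating $(u^\perp)'$ by means of the first block row, we get
\[
\Gamma_1v'-Ev=O(\delta\varrho),\qquad\Gamma_1:=A^0_{22}-A^0_{21}\big(A^0_{11}|_{N^\perp}\big)^{-1}A^0_{12}=\Gamma_1^* .
\]
Since $\Re E<0$, the component of $v$ in $\ker\Gamma_1$ can be eliminated algebraically. What remains is a regular constant-coefficient ODE. It has no purely imaginary eigenvalue, because $i\tau\Gamma_1-E$ is invertible for all real $\tau$. Its bounded solution is thus given by an integrable Green function, and $\|v\|_{L^\infty}\le C\delta\varrho$.

The relation $f(U)=p$ now gives $\|u^\perp\|_{L^\infty}\le C\delta\varrho$. So $\|z\|_{L^\infty}\ge\varrho/2$ for small $\delta$. Since $r\cdot df(0)=0$, the same relation gives
\[
r\cdot p=r\cdot f(U)=\Lambda z^2/2+O(\delta\varrho^2).
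\]
The function $z$ vanishes somewhere, so $r\cdot p=O(\delta\varrho^2)$. Hence $z^2=O(\delta\varrho^2)$ everywhere, which is a contradiction for small $\delta$.
\end{proof}

\subsection{Finite regularity}

\begin{proof}[Proof of (ii)]
We add a transported scalar to the Jin--Xin model \cite{JX}:
\begin{equation}\label{ex}
u_t+v_x=0,\qquad v_t+u_x=\tfrac12u^2-v,\qquad\omega_t+u\omega_x=v-\tfrac12u^2-\omega .
\end{equation}
For $|u|<1$ the matrix $S=\mathrm{diag}\big(\big(\begin{smallmatrix}1&-u\\-u&1\end{smallmatrix}\big),1\big)$ is a symmetrizer. With $\xi=X_v-uX_u$,
\[
\la S\,dQ\,X,X\ra=-\xi^2+\xi X_\omega-X_\omega^2 .
\]
The kernel of $dQ$ is spanned by $(1,u,0)$, which is not an eigenvector of $A$. Moreover $f_*=u^2/2$ and $b_*=1-u^2>0$. So all the hypotheses of \cite{MTZ} hold.

For $s=0$ and $u_\pm=\mp\eps/2$, the first two equations give $v=\eps^2/8$ and, up to translation, $u=-\frac\eps2\tanh\frac{\eps x}4$. Put $\tau=\sinh\frac{\eps x}4$ and $\lambda=8\eps^{-2}$. The third equation becomes
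\[
\lambda\omega-\tau\omega_\tau=(1+\tau^2)^{-1}.
\]
On each half-line the homogeneous solutions are the multiples of $|\tau|^\lambda$. The only bounded solution is therefore
\[
\omega(\tau)=\int_1^\infty\frac{t^{-\lambda-1}}{1+t^2\tau^2}\,dt .
\]
The function $\tau\mapsto(1+t^2\tau^2)^{-1}$ has a positive Fourier transform. So $(-1)^i$ times its centered difference quotient of order $2i$ at $\tau=0$ is nonnegative. This quantity tends to $(2i)!\,t^{2i}$ as the step tends to zero. If $\omega\in C^{2i}$, Fatou's lemma gives $\int_1^\infty t^{2i-\lambda-1}\,dt<\infty$, that is, $2i<\lambda$. Hence $\omega\notin C^j$ for $j\ge\lambda+2$.
\end{proof}

\subsection{The uniqueness class}

\begin{proof}[Proof of (iii)]
To the first two equations of \eqref{ex}, add the decoupled system $\omega_t+A_\sharp(\omega)\omega_x=E_\sharp\omega$ for $\omega\in\RR^3$, where
\[
A_\sharp(\omega)=\begin{pmatrix}9\omega_2&48\omega_3-2\omega_1&-36\omega_2\\48\omega_3-2\omega_1&-80\omega_2&36\omega_1\\-36\omega_2&36\omega_1&0\end{pmatrix},\qquad
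E_\sharp=\begin{pmatrix}-2&0&-36\\0&-4&0\\36&0&-36\end{pmatrix}.
\]
The matrix $A_\sharp$ is symmetric and $\Re E_\sharp<0$, so the hypotheses of \cite{MTZ} hold as before. Let $\omega^0(x)=(1-x^2)_+\,(1,x,x^2)$. For $|x|<1$, direct multiplication gives
\[
A_\sharp(\omega^0)(\omega^0)'=(1-x^2)\big(-2-36x^2,\ -4x,\ 36-36x^2\big)=E_\sharp\omega^0 .
\]
Since $A_\sharp$ is linear, $\lambda\omega^0((x-x_0)/\lambda)$ is a compactly supported Lipschitz steady solution for all $\lambda>0$ and $x_0\in\RR$.

Now take any Lipschitz standing profile. Its component $\omega$ tends to zero at infinity. If $\omega$ vanishes on some interval, insert one of these solutions there, with $\lambda$ arbitrarily small. If $\omega$ vanishes at some point $x_1$ but on no interval, cut $\omega$ at $x_1$, move the two pieces a distance $2\lambda$ apart, and insert such a solution in the gap. If $\omega$ has no zero, translate $\omega$ by a small amount. In each case keep $(u,v)$ unchanged. Because the equation for $\omega$ is autonomous and decoupled, and $\omega$ is Lipschitz, we obtain profiles of the same shock that converge uniformly to the given one. They differ from it, and they are not translates of it because $u$ is strictly monotone.
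\end{proof}

The entropy inequality in \eqref{weak} cannot be omitted either. Add instead the scalar equation $\omega_t+(\omega^2/2)_x=-\omega$, and take $\eta=\frac12|U|^2$. For every $\lambda>0$, the function equal to $-x$ on $(0,\lambda)$, to $2\lambda-x$ on $(\lambda,2\lambda)$, and to zero elsewhere is a steady weak solution of this equation, of size $\lambda$.

\end{document}
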